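\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\s}{\sigma}
\newcommand{\e}{\epsilon}

\title{Anosov flows on hyperbolic L-spaces of bounded volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that hyperbolic L-spaces of volume less than $206$ can carry arbitrarily many Anosov flows, no two of which have orbit equivalent lifts to finite covers. The examples are double branched covers of alternating links. A variant gives the same result for pseudo-Anosov flows on manifolds without taut foliations. In both cases the manifolds have arbitrarily many universally tight contact structures of each sign. This answers three questions of Baldwin, Sivek, and Zung. It also shows that the number of Anosov flows on a hyperbolic 3-manifold, now known to be finite, cannot be bounded in terms of volume.
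\end{abstract}

\maketitle

\section{Introduction}

We call two flows \emph{orbit equivalent} if a homeomorphism of the underlying manifolds takes orbits to orbits. It need not preserve any orientations. Gabai and Li \cite{GL} recently proved that a closed hyperbolic 3-manifold has only finitely many Anosov and pseudo-Anosov flows up to orbit equivalence, and Bowden and Colin \cite{BC} gave an independent proof for Anosov flows. One would like to know which features of the manifold control this number.

There is no universal bound. Toroidal manifolds with arbitrarily many Anosov flows were found by B\'eguin, Bonatti, and Yu \cite{BBY} (see also \cite{CP,PS}), and hyperbolic ones by Bowden and Mann \cite{BoM} and by B\'eguin and Yu \cite{BY}. Baldwin, Sivek, and Zung \cite[Theorem 1.1]{BSZ} then showed that for every even $N\geq4$ there are infinitely many hyperbolic L-spaces with $N$ inequivalent pseudo-Anosov flows and no taut foliations. Their flows are told apart by their singular orbits. Their manifolds are long fillings of an $N$-component chain link, so the volumes grow with $N$. They asked whether arbitrarily many \emph{Anosov} flows can occur on hyperbolic L-spaces, or even on hyperbolic rational homology spheres \cite[Questions 1.2 and 1.3]{BSZ}. We answer both questions, with a uniform bound on volume.

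\begin{theorem}\label{thm:main}
For every $N$ there are infinitely many hyperbolic L-spaces of volume less than $206$ that carry $N$ Anosov flows, no two of which are orbit equivalent or have orbit equivalent lifts to finite covers. These manifolds are double branched covers of alternating links.
\end{theorem}

To our knowledge, no hyperbolic manifolds of bounded volume with arbitrarily many flows were known before, L-spaces or otherwise. An Anosov flow always comes with taut foliations, which on an L-space cannot be co-orientable. If singular orbits are allowed then we can exclude these as well, and obtain a direct strengthening of \cite[Theorem 1.1]{BSZ}.

\begin{theorem}\label{thm:pA}
Theorem \ref{thm:main} also holds with ``pseudo-Anosov'' in place of ``Anosov'' and with the additional conclusion that the manifolds have no taut foliations.
\end{theorem}

The manifolds are explicit. Consider the 3-braid word
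\begin{equation}\label{eq:W}
W=\big(\s_1^{x}\,Q\,\s_1^{-x}\,\bar Q\big)^7,\qquad Q=\s_2^{\eta}\s_1^{-n}\s_2^{\eta},\qquad \bar Q=\s_2^{-\eta}\s_1^{n}\s_2^{-\eta},
\end{equation}
where $x$ is a half-integer and $\s_1^{\pm x}$ stands for a rational tangle. We use the double branched cover of its closure, with $x$ large and $n$ much larger. Theorem \ref{thm:main} comes from $\eta=2$, and Theorem \ref{thm:pA} from $\eta=3$ with $n$ odd.

As in \cite{BSZ}, the flows are obtained by Fried surgery from products of Dehn twists on a punctured torus, and our monodromies generalize the one used there, up to mirror image. We do not use the symmetry of a chain link to produce different flows. Instead we present one closed manifold as a filling of many different mapping tori. In terms of \eqref{eq:W}, each block $Q$ releases about $n$ full twists of the braid, and these can be shared among the seven blocks $\bar Q$ in many ways. Each full twist given to a block adds one more parallel closed orbit there. The blocks are separated by orbits with non-orientable stable leaves. Such orbits are unique in their free homotopy classes, and this lets us recover the number of parallel orbits from the flow, up to bounded error. The idea of sharing out twisting is reminiscent of the toroidal examples in \cite{CP,PS}, and the count is close in spirit to the use of lozenges in \cite{BY}.

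Our method needs non-orientable foliations, so it does not address the following.

\begin{question}
Can a hyperbolic integer homology sphere carry arbitrarily many Anosov flows?
\end{question}

\subsection{Universally tight contact structures}
All contact structures in this paper are co-orientable. Mj and Sen \cite{MS} found hyperbolic L-spaces with many tight contact structures, and \cite[Theorem 1.6]{BSZ} provides many universally tight ones, all of one sign. Baldwin, Sivek, and Zung asked whether both signs can occur \cite[Question 1.9]{BSZ}, and then whether there can be arbitrarily many of each. Our flows have positive Birkhoff sections and our manifolds are amphichiral, which leads to the following answer.

\begin{theorem}\label{thm:UT}
The manifolds in Theorems \ref{thm:main} and \ref{thm:pA} can be chosen to have $N$ positive and $N$ negative universally tight contact structures, such that no two of the same sign have contactomorphic lifts to finite covers.
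\end{theorem}

We do not settle their further question of whether a positive and a negative universally tight contact structure on a hyperbolic L-space can be homotopic.

\subsection{Organization}
Section \ref{sec:prelim} collects background and defines the invariant that distinguishes our flows. Section \ref{sec:proofs} constructs the flows and proves the three theorems. Appendix \ref{sec:app} contains an elementary estimate for the invariant.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notions}\label{ssec:basic}
We regard Anosov flows as pseudo-Anosov flows without singular orbits. Let $\varphi$ be a pseudo-Anosov flow on a closed oriented 3-manifold $M$. The orbits of its lift to $\widetilde M$ form a plane $\cO_\varphi$, with stable and unstable singular foliations preserved by $\pi_1(M)$. We use the following standard facts \cite{FM,BaM}.
\begin{enumerate}
\item[(O1)] Leaves are properly embedded. A stable leaf and an unstable leaf meet at most once, and an arc transverse to one foliation meets each of its leaves at most once.
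\item[(O2)] A nontrivial element of $\pi_1(M)$ fixes at most one point on any leaf.
\end{enumerate}
The \emph{cross} $X(o)$ of a point $o\in\cO_\varphi$ is the union of the two leaves through $o$. Its complementary regions are the \emph{quadrants} of $o$. By (O1) and (O2), distinct fixed points of a nontrivial element have disjoint crosses.

Say that $o$ \emph{splits} two points $z,z'$ if each of the two leaves through $o$ separates $z$ from $z'$. For $1\neq v\in\pi_1(M)$, put
\[\nu_\varphi(v;z,z')=\#\{o\in\cO_\varphi : v(o)=o \text{ and } o \text{ splits } z,z'\}.\]
Call $g\in\pi_1(M)$ a \emph{half-turn} if it fixes a nonsingular point, and exchanges the two stable half-leaves there as well as the two unstable ones. It then preserves no quadrant of that point, so it has no other fixed point. If $g,g'$ are half-turns with fixed points $z,z'$, we write $\nu_\varphi(v;g,g')=\nu_\varphi(v;z,z')$.

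Two flows on $M$ are \emph{isotopically equivalent} if they are orbit equivalent by a homeomorphism isotopic to the identity. Such a homeomorphism induces an equivariant homeomorphism of orbit spaces that preserves the pair of foliations. Hence $\nu_\varphi(v;g,g')$ is an invariant of isotopic equivalence.

Let $\cP(\varphi)$ be the set of nontrivial elements of $\pi_1(M)$ with a fixed point in $\cO_\varphi$. These are the elements represented by closed orbits, up to inversion and iteration. An element lies in $\cP(\varphi)$ if and only if one of its nontrivial powers does \cite[Lemma 4.2]{Zung}.

\begin{theorem}[Barthelm\'e--Frankel--Mann \cite{BFM}]\label{thm:bfm}
If $\varphi$ and $\psi$ are pseudo-Anosov flows on a closed hyperbolic 3-manifold and $\cP(\varphi)=\cP(\psi)$, then they are isotopically equivalent.
\end{theorem}

Write $\varphi\sim\psi$ if some homeomorphism between finite covers $M_1,M_2$ of $M$ carries $\cP(\varphi)\cap\pi_1(M_1)$ onto $\cP(\psi)\cap\pi_1(M_2)$. This is an equivalence relation, and it holds whenever $\varphi$ and $\psi$ have orbit equivalent lifts to finite covers.

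\begin{lemma}\label{lem:comm}
There is a constant $K$ with the following property. If $M$ is a closed, non-arithmetic hyperbolic 3-manifold of volume less than $206$, then each $\sim$-class contains at most $K$ isotopic equivalence classes of pseudo-Anosov flows.
\end{lemma}

\begin{proof}
By Margulis \cite{Mar}, the commensurator $\Lambda$ of $\Gamma=\pi_1(M)$ in $\operatorname{Isom}(\mathbb H^3)$ is a lattice. Covolumes of lattices are bounded below, so $[\Lambda:\Gamma]\le K$ for a universal $K$. Let $\cP^*(\varphi)$ be the set of elements of $\Lambda$ with a power in $\cP(\varphi)$. This set is invariant under conjugation by $\Gamma$, so it has at most $K$ conjugates in $\Lambda$. If $\varphi\sim\psi$, then $\cP^*(\psi)$ is one of these conjugates by Mostow rigidity. Since $\cP(\psi)=\cP^*(\psi)\cap\Gamma$, Theorem \ref{thm:bfm} finishes the proof.
\end{proof}

\subsection{Flows and contact structures}
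A \emph{Birkhoff section} is a compact surface whose boundary consists of closed orbits, whose interior is embedded and transverse to the flow, and which meets every orbit in bounded time. Co-orient it by the flow. It is \emph{positive} if the boundary orientation agrees with the flow on every component. We use the following result, which builds on \cite{Zung}.

\begin{theorem}[{\cite[Proposition 2.3, Corollary 2.5, and the proof of Proposition 2.6]{BSZ}}]\label{thm:contact}
Let $\varphi$ be a pseudo-Anosov flow with a positive Birkhoff section on a hyperbolic rational homology sphere $M$. Then $M$ has a positive, universally tight contact structure $\xi_\varphi$ with the following property. In any finite cover, the cylindrical contact homology of the lift of $\xi_\varphi$ is nonzero in a primitive free homotopy class exactly when that class contains a closed orbit of the lifted flow.
\end{theorem}

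In particular, if $\xi_\varphi$ and $\xi_\psi$ have contactomorphic lifts to finite covers, then $\varphi\sim\psi$.

\subsection{Flows and Dehn surgery on mapping tori}\label{ssec:fried}
Let $h$ be a homeomorphism of a closed oriented surface that is the identity near a finite set of marked points. Suppose that $h$ is isotopic, relative to those points, to a pseudo-Anosov map; we allow 1-prongs at marked points. Remove neighborhoods of the marked orbits from the mapping torus. On each boundary torus, let $\lambda$ be the oriented boundary of the fiber and let $\mu$ be the trace of a point near the marked point. By \emph{slope $k$} we mean the slope of $k\mu+\lambda$.

Suppose a marked point has $q$ prongs and fractional Dehn twist coefficient $\kappa/q$. Its degeneracy curve is then $q\mu+\kappa\lambda$. Fill along a slope $k\in\Q$ with denominator $d$, and put
\begin{equation}\label{eq:prongs}
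p=d\,|q-\kappa k|.
\end{equation}
If $p\ge2$ at every marked point, then Fried surgery \cite{Fried} extends the suspension flow over the filled manifold, and each core becomes an orbit with $p$ prongs. The result is orbit equivalent to a smooth pseudo-Anosov flow \cite{Sha,AT}, which is Anosov if there are no singular orbits. The fiber becomes a Birkhoff section. It is capped off where $k=0$, and its boundary is positive where
\begin{equation}\label{eq:sign}
k(\kappa k-q)>0.
\end{equation}
See \cite[\S2.3]{BSZ} for an account of these facts.

Two cases will matter. If $(q,\kappa,d)=(2,0,1)$, then the core is a nonsingular orbit whose return map preserves each quadrant, and the four quadrants keep the cyclic order they had before surgery. If $(q,\kappa,d)=(1,0,2)$, then the core is nonsingular and the degeneracy curve is connected, so the core represents a half-turn.

\subsection{Genus one open books with rational twists}
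Let $S$ be a torus with one boundary component, and let $c,b\subset S$ be curves meeting once. The right-handed Dehn twists $\s_1$ about $c$ and $\s_2$ about $b$ generate the mapping class group $B_3$ of $S$. We have
\begin{equation}\label{eq:Delta}
\Delta:=\s_1\s_2\s_1=\s_2\s_1\s_2,\qquad \Delta^2=\s_2\s_1^2\s_2\s_1^2.
\end{equation}
The element $\Delta^2$ is central and fixes every isotopy class of unoriented curves, and $\Delta^4$ is the boundary twist.

A \emph{word} is a product of letters $\s_i^x$ with $x\in\Q$. Given a word $W$, start with the open book with page $S$ and trivial monodromy. For each letter $\s_1^x$ or $\s_2^x$, in order, put a copy of $c$ or $b$ on a new page and perform $-1/x$ surgery on it with respect to the page framing. Call the result $Y(W)$. For integer exponents this is the open book with monodromy $W$.

A letter with integer exponent just reglues the pages by a mapping class. Hence $Y(W)$ is unchanged by cyclic permutation of $W$, by the relations of $B_3$, and by the rules
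\[\s_i^x\s_i^j=\s_i^j\s_i^x=\s_i^{x+j}\quad(j\in\Z),\qquad \Delta\s_i^x=\s_{3-i}^x\Delta.\]
Negating all exponents reverses the orientation of $Y(W)$.

\begin{lemma}\label{lem:alt}
Suppose that both generators occur in $W$, with $\s_1$ having only positive exponents and $\s_2$ only negative ones. Then $Y(W)$ is the double branched cover of an alternating link, and is an L-space.
\end{lemma}

\begin{proof}
Take the quotient by the hyperelliptic involution of the pages. By the Montesinos trick \cite{Mon}, $Y(W)$ is the double branched cover of the closed 3-braid diagram in which each $\s_i^x$ is drawn as a rational tangle. This tangle has a diagram whose crossings all have the same checkerboard type as $\s_i^{\operatorname{sign}(x)}$. The whole diagram is then connected and alternating, so $Y(W)$ is an L-space by \cite[Proposition 3.3]{OS}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

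Let $\e_1,\dots,\e_m$ be a cyclic sequence of signs in which both signs occur and every maximal run of equal signs has length at least three. Choose the indexing so that $\e_m=\e_1=\e_2=-1$. On the torus $T=(\R/m\Z)\times(\R/\Z)$, with coordinates $(s,t)$, define
\[p_i=(i,0),\qquad \alpha_i=[i-1,i]\times\{0\},\qquad b_i=\{s=i-\tfrac12\},\qquad a=\{t=\tfrac12\}.\]
The $p_i$ are the marked points, and we call the arcs $\alpha_i$ \emph{gaps}. Writing $D$ for right-handed Dehn twists, put
\[h=D_a\circ V,\qquad V=D_{b_1}^{\e_1}\circ\dots\circ D_{b_m}^{\e_m}.\]
We call $p_i$ \emph{negative}, \emph{positive}, a \emph{peak}, or a \emph{valley} according as $(\e_i,\e_{i+1})$ is $(-,-)$, $(+,+)$, $(-,+)$, or $(+,-)$.

\begin{proposition}\label{prop:pA}
The map $h$ is isotopic, relative to the marked points, to a pseudo-Anosov map with no singularities away from them. The values of $(q,\kappa)$ are as follows:
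\[
\begin{array}{l|c}
\text{negative point} & (2,0)\\
\text{peak or valley} & (1,0)\\
\text{positive point next to a peak or valley} & (3,1)\\
\text{any other positive point} & (2,1).
\end{array}
\]
\end{proposition}

\begin{proof}
We first build an invariant train track. Let $*=(0,\frac12)$, and regard $a$ as a loop at $*$ running to the right. Let $e_j$ be the loop that leaves $*$ to the right, passes upward through the gap $\alpha_j$, and continues to the right until it returns to $*$. Its lift to $\R^2$ joins $(0,\frac12)$ to $(m,\frac32)$. For a peak $p_i$, let $f_i$ be the arc that runs to the right from $*$ and ends at $p_i$, staying in $\frac12\le t\le1$. For a valley $p_i$, let $f_i'$ be the arc that runs to the right from $p_i$ and ends at $*$, staying in $0\le t\le\frac12$. These paths can be drawn with disjoint interiors. Writing $\omega$ for a small loop around the relevant marked point, we have
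\begin{equation}\label{eq:turn}
e_ie_{i+1}^{-1}\simeq f_i\,\omega\,f_i^{-1}\ \text{ at a peak},\qquad e_i^{-1}e_{i+1}\simeq f_i'^{-1}\omega\,f_i'\ \text{ at a valley}.
\end{equation}

Let $\tau$ be the track whose real branches are $a$, all the $f_i$ and $f_i'$, and those $e_j$ for which $j$ is neither the first nor the last index of a positive run. At $*$, the branches arriving from the left are tangent to those leaving to the right. At each peak and valley, $\omega$ is an infinitesimal loop bounding a monogon. Each remaining complementary region is a disk with one marked point, and its sides are as follows:
\begin{itemize}
\item $ae_1$ and $e_ma$, for $p_0$;
\item $e_i$ and $e_{i+1}$, for any other $p_i$ such that both of these are branches;
\item $e_i$, $f_i\omega f_i^{-1}$, and $e_{i+2}$, for the point $p_{i+1}$ following a peak;
\item $e_{i-1}$, $f_i'^{-1}\omega f_i'$, and $e_{i+1}$, for the point $p_{i-1}$ preceding a valley.
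\end{itemize}

Put $E_j=e_ja^{-1}$. When a path crosses $b_j$ from left to right, $V$ inserts a vertical loop, upward if $\e_j=-1$ and downward if $\e_j=1$. For example, $V(a)=E_1^{-\e_1}\cdots E_m^{-\e_m}a$. Take $D_a$ to be supported in $0<t<\frac12$. It fixes $a$ and $f_i$, sends $E_j$ to $e_j$, and sends $f_i'$ to $f_i'a$. With $\Pi_{i,j}=e_i^{-\e_i}\cdots e_j^{-\e_j}$, we obtain
\begin{equation}\label{eq:map}
\begin{aligned}
h(a)&=\Pi_{1,m}\,a, & h(e_j)&=\Pi_{1,j}\,e_j\,\Pi_{j+1,m}\,a,\\
h(f_i)&=\Pi_{1,i}\,f_i, & h(f_i')&=f_i'\,\Pi_{i+1,m}\,a.
\end{aligned}
\end{equation}
If $\e_j=1$, cancel the pair $e_j^{-1}e_j$ in $h(e_j)$. In each word the exponent then changes sign only at the subwords listed in \eqref{eq:turn}, and these account for all letters that are not branches of $\tau$. After substituting \eqref{eq:turn}, every image is therefore a smooth path in $\tau$. The images of all branches leaving $*$ begin with $e_1$, and the images of all branches arriving at $*$ end with $a$. So the graph map has exactly two gates at $*$, and $\tau$ is its Bestvina--Handel track.

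The transition matrix is primitive. Indeed, the image of every branch contains $a$ or $e_1$, and both $h(e_1)$ and $h(a)$ contain $a$. Moreover, $h(a)$ contains every branch except the first and last $e_j$ of each negative run, and those occur in the images of the $f_i'$ and $f_i$. The construction of \cite[\S\S3.3--3.4]{BH} now gives a pseudo-Anosov representative, with a Markov rectangle $R(e)$ for each real branch $e$. A complementary region with $q$ sides closes up to a $q$-pronged point. This proves the claims about singularities and about $q$.

To find $\kappa$, we compare arcs with their images, as in \cite[Proposition 3.1]{BSZ}. Recall that the twist coefficient is the translation number of $h$ on the ordered set of arcs leaving the boundary component \cite{HKM,IK}. Let $\beta_i$ be the vertical arc $\{s=i\}$ from $p_i$ to itself. The map $V$ fixes $\beta_i$, and $D_a$ moves all arcs weakly to the right, so $\kappa\ge0$. If an adjacent gap has sign $-1$, then $V$ moves that gap to the left and $D_a$ fixes it, so $\kappa\le0$. Thus $\kappa=0$ unless $p_i$ is positive.

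Around $p_i$, the ends of the two gaps alternate with the two ends of $\beta_i$. Since $V$ fixes the latter and $D_a$ fixes the former, $h$ cannot move one gap past the next. Hence $\kappa/q\le\frac12$. Finally, the region containing a positive point has a side $e_j$ with $\e_j=1$, and $h(e_j)$ does not contain $e_j$. The sides are therefore permuted nontrivially, so $\kappa\neq0$. As $q\in\{2,3\}$, this forces $\kappa=1$.
\end{proof}

The Markov rectangles also show how the gaps sit with respect to the foliations. Homotopies of gaps below are relative to the marked points.

\begin{lemma}\label{lem:gaps}
Consider the gaps of a negative run that does not contain $p_0$.
\begin{enumerate}
\item A gap joining two negative points is homotopic to the diagonal of a foliated rectangle that contains no other marked points. The rectangles of two consecutive such gaps lie in opposite quadrants at their common corner.
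\item Every gap of the run is homotopic to a concatenation of at most three leaf segments.
\end{enumerate}
\end{lemma}

\begin{proof}
If $p_i$ is a negative point of the run, then \eqref{eq:map} gives
\[h(e_i)=A\,e_i\,e_i\,e_{i+1}\,A',\qquad h(e_{i+1})=A\,e_i\,e_{i+1}\,e_{i+1}\,A'\]
for some words $A,A'$. These differ only in the middle letter shown. So $p_i$ lies on an unstable side of $R(e_i)$, in the strip corresponding to the second $e_i$ in $h(e_i)$. It also lies on an unstable side of $R(e_{i+1})$, in the strip corresponding to the first $e_{i+1}$ in $h(e_{i+1})$.

It follows that if $p_{i-1}$ and $p_i$ are both negative, then they lie on opposite unstable sides of $R(e_i)$, with $p_{i-1}$ strictly before $p_i$ in the direction of $e_i$. They span a subrectangle whose diagonal is the arc dual to $e_i$, namely $\alpha_i$. At $p_i$, the rectangles for $\alpha_i$ and $\alpha_{i+1}$ are on opposite sides of the unstable leaf, and one is behind $p_i$ while the other is ahead of it. This proves (1), and also (2) for these gaps.

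If $p_i$ is a peak, follow the side of $R(e_i)$ from $p_{i-1}$ back to the stable segment at the switch $*$. Move along that segment to $R(f_i)$, and then follow the unstable prong of $p_i$. This path is homotopic to $\alpha_i$. The gap following a valley is handled in the same way, using $R(f_i')$.
\end{proof}

We next identify the fillings of these mapping tori.

\begin{lemma}\label{lem:word}
Filling the mapping torus of $h$ along slope $k_i$ at each $p_i$ gives
\[Y\Big(\Delta^{-4}\prod_{i=1}^m\s_2^{\e_i}\s_1^{k_i}\Big).\]
\end{lemma}

\begin{proof}
The filled manifold is obtained from $T\times S^1$ by $-\e_i$ surgery on each $b_i\times\{\theta_1\}$, by $-1$ surgery on $a\times\{\theta_2\}$, and by $-1/k_i$ surgery on each $c_i=\{p_i\}\times S^1$, all with respect to the product framings. The last coefficient is $-1/k_i$ because $\lambda$ is the meridian of $c_i$ and $\mu$ is its framing curve, and exchanging meridian and longitude turns the slope $k$ into $-1/k$.

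Now fiber $T\times S^1$ by the coordinate $s$. The exterior of $a$ is $S\times S^1$, and the curves $b_1,c_1,b_2,c_2,\dots$ are copies of $b$ and $c$ on successive pages. Their product framings are the page framings. The meridian of $a$ is the boundary of a page, and its framing curve is the meridian of the binding of the trivial open book. So $-1$ surgery on $a$ is $+1$ surgery on that binding, which contributes the negative boundary twist $\Delta^{-4}$.
\end{proof}

From now on, fix $\eta\in\{2,3\}$ and integers $y\geq2$ and $n\ge4y$. Put $x=2y-\frac32$, and let $Y=Y(W)$ for the word $W$ in \eqref{eq:W}. Define
\begin{align*}
P&=\s_2\,\s_1^{3+\eta}\,\s_2(\s_1^4\s_2)^{n-1}\,\s_1^{3+\eta}\,\s_2,\\
J&=\s_2^{-1}\s_1^{-2}\s_2^{-1},\\
N_w&=\s_2^{-\eta}\,\s_1^{n-2w}J^w\,\s_2^{-\eta}J^y .
\end{align*}

\begin{proposition}\label{prop:flows}
Let $w_1,\dots,w_7$ be integers with $w_j\ge n/2$ and $\sum w_j=7(n+1-y)-2$. Then the word
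\begin{equation}\label{eq:Ww}
\Delta^{-4}\prod_{j=1}^7\s_1^{-1/2}\,P\,\s_1^{1-x}\,N_{w_j}
\end{equation}
describes $Y$, and it determines a pseudo-Anosov flow on $Y$ with a positive Birkhoff section. This flow is Anosov if $\eta=2$. The cores of the fourteen half-integer surgeries are closed orbits representing half-turns.
\end{proposition}

\begin{proof}
By \eqref{eq:Delta} we have $J=\Delta^{-2}\s_1^2$, and so
\begin{equation}\label{eq:N}
N_w=\Delta^{-2w-2y}\,\bar Q\,\s_1^{2y}.
\end{equation}
In $P$, substitute $\s_2=\Delta^2\s_1^{-2}\s_2^{-1}\s_1^{-2}$ for the $n$ inner copies of $\s_2$, and $\s_2=\s_1^{-1}\Delta\s_1^{-1}$ for the two outer ones. This gives
\[P=\Delta^{2n}\,\s_1^{-1}\Delta\,\s_1^{\eta}\s_2^{-n}\s_1^{\eta}\,\Delta\s_1^{-1}=\Delta^{2n+2}\,\s_1^{-1}Q\,\s_1^{-1}.\]
The $j$th factor of \eqref{eq:Ww} is therefore $\Delta^{2(n+1-y-w_j)}\s_1^{-3/2}Q\,\s_1^{-x}\bar Q\,\s_1^{2y}$. The powers of $\Delta$ in \eqref{eq:Ww} cancel by the assumption on $\sum w_j$, and what remains is a cyclic permutation of $W$.

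After inserting $\s_1^0$ between adjacent copies of $\s_2^{-1}$, the cyclic word \eqref{eq:Ww} has the form in Lemma \ref{lem:word}. The blocks $P$ are the positive runs and the blocks $N_{w_j}$ are the negative runs, and all have length at least three. Proposition \ref{prop:pA} and \eqref{eq:prongs} give the following data:
\[
\begin{array}{l|c|c|c}
\text{marked point}&(q,\kappa)&k&\text{prongs after filling}\\\hline
\text{negative}&(2,0)&0,\ -2,\text{ or } n-2w_j&2\\
\text{peak}&(1,0)&-1/2&2\\
\text{valley}&(1,0)&1-x&2\\
\text{positive, next to a peak or valley}&(3,1)&3+\eta&\eta\\
\text{other positive}&(2,1)&4&2.
\end{array}
\]
In every row either $k=0$ or \eqref{eq:sign} holds. All the claims now follow from \S\ref{ssec:fried}.
\end{proof}

We will use the following choices. Put $w_*=n+1-y$. For each integer $0\le i\le n/8$, let $\varphi_i$ be the flow given by
\[(w_1,\dots,w_7)=(w_*+2i,\ w_*-2i,\ w_*-2,\ w_*,\ w_*,\ w_*,\ w_*).\]
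All entries are at least $n/2$, since $n\ge4y$. By \eqref{eq:N}, changing $i$ only moves boundary twists from one block to another. The manifolds carrying the $\varphi_i$ are thus assembled from the same pieces, and are identified by homeomorphisms that are the identity outside a neighborhood of the binding. We use these identifications to view all the $\varphi_i$ as flows on $Y$.

\begin{proposition}\label{prop:distinct}
If $|i-i'|>12(\eta+y)+1$, then $\varphi_i$ and $\varphi_{i'}$ are not isotopically equivalent.
\end{proposition}

\begin{proof}
Write $w=w_1=w_*+2i$, and choose $p_0$ outside the first negative run. This run has $L=2\eta+2w+2y$ gaps, which we relabel as $\alpha_1,\dots,\alpha_L$. Let $\gamma_0,\dots,\gamma_L$ be the core orbits at their endpoints. Then $\gamma_0$ comes from a valley and $\gamma_L$ from a peak.

All exponents in $N_w$ are integers, so the pages between $\gamma_0$ and $\gamma_L$ form a product $S\times[0,1]$. In this product, $\gamma_j$ corresponds to a simple closed curve $v_j\subset S$. This curve is the image of $c$ under the initial segment of $N_w$ ending with the $j$th copy of $\s_2^{-1}$. For $0<j<L$, the orbit $\gamma_j$ is isotopic to $v_j$ across its surgery solid torus. The curves $v_0$ and $v_L$ similarly wind twice around $\gamma_0$ and $\gamma_L$. Since $J=\Delta^{-2}\s_1^2$, we have:
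\begin{itemize}
\item $v_\eta=v_{\eta+2}=\dots=v_{\eta+2w}=\s_2^{-\eta}(c)$;
\item the sequences $v_0,\dots,v_\eta$ and $v_{\eta+2w},\dots,v_L$ do not depend on $i$.
\end{itemize}

Consecutive curves meet once. In the notation of Lemma \ref{lem:word}, the gap $\alpha_j$ is an arc in the $s$-direction that joins $c_{j-1}$ to $c_j$ and misses $b_j$. So it is the product arc over a common point of $c$ and $\s_2^{-1}(c)$ lying outside the support of the twist. A small isotopy makes this the only intersection point of the two curves. In other words, $\alpha_j$ is the product arc over the point $v_{j-1}\cap v_j$.

Make the curves geodesic for a hyperbolic metric on $S$, and fix a lift $\widetilde S\times[0,1]\to\widetilde Y$. A lift of $v_j$ to $\widetilde S$ determines a lift of $\gamma_j$, and hence a point of $\cO_{\varphi_i}$. If lifts of $v_{j-1}$ and $v_j$ cross, then the corresponding lifted orbits are joined by a lift of $\alpha_j$.

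Choose lifts $\tilde v_0,\dots,\tilde v_L$ such that consecutive ones cross and $\tilde v_\eta=\tilde v_{\eta+2}=\dots=\tilde v_{\eta+2w}$. We can take $\tilde v_0,\dots,\tilde v_\eta$ and $\tilde v_{\eta+2w},\dots,\tilde v_L$ to be independent of $i$. Let $z_0,\dots,z_L\in\cO_{\varphi_i}$ be the corresponding points. Let $v\in\pi_1(Y)$ be the image of a generator of the stabilizer of $\tilde v_\eta$ in $\pi_1(S)$. It is nontrivial, since it is represented by a closed orbit up to inversion. Let $g$ and $g'$ generate the stabilizers of the chosen lifts of $\gamma_0$ and $\gamma_L$. Our identifications are the identity away from the binding, so \emph{the elements $v,g,g'$ do not depend on $i$}. By Proposition \ref{prop:flows}, $g$ and $g'$ are half-turns for $\varphi_i$, with fixed points $z_0$ and $z_L$.

The element $v$ fixes $z_\eta,z_{\eta+2},\dots,z_{\eta+2w}$. By Lemma \ref{lem:gaps}(1), consecutive points among $z_\eta,z_{\eta+1},\dots,z_{\eta+2w}$ are opposite corners of rectangles, and the two rectangles at each intermediate point lie in opposite quadrants. This does not depend on which lifts of the gaps occur, because the return map of an orbit coming from a negative point preserves each quadrant. By Lemma \ref{lem:gaps}(2), we can join $z_0$ to $z_\eta$ and $z_{\eta+2w}$ to $z_L$ using a total of at most $3(2\eta+2y)$ leaf segments. Lemma \ref{lem:count} therefore gives
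\[\big|\nu_{\varphi_i}(v;g,g')-(w_*+2i)\big|\le12(\eta+y)+1.\]
Since $\nu_{\varphi_i}(v;g,g')$ is an invariant of isotopic equivalence, the proposition follows.
\end{proof}

It remains to understand the topology and geometry of $Y$.

\begin{lemma}\label{lem:Lspace}
The manifold $Y$ is the double branched cover of an alternating link, is an L-space, and has an orientation-reversing diffeomorphism. If $\eta=3$ and $n$ is odd, then $H_1(Y;\Z)$ has odd order.
\end{lemma}

\begin{proof}
In $\s_1^xQ\s_1^{-x}\bar Q$, replace the first $\s_2$ in $Q$ by $\s_1^{-1}\s_2^{-1}\Delta$, and the first $\s_2^{-1}$ in $\bar Q$ by $\s_1\s_2\Delta^{-1}$. Moving $\Delta$ to the right until it cancels gives
\[\s_1^xQ\s_1^{-x}\bar Q=\s_1^{x-1}\s_2^{-1}\s_1^{\eta-1}\s_2^{-n}\s_1^{\eta}\s_2^{1-x}\s_1\s_2^{1-\eta}\s_1^{n}\s_2^{-\eta}.\]
So Lemma \ref{lem:alt} applies. Negating all exponents of $W$ permutes it cyclically, so $Y\cong-Y$.

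Now let $\eta=3$ and $n$ be odd, and let $\chi\colon H_1(Y)\to\Z/2$ be a homomorphism. The complement of the binding and the fourteen half-integer cores consists of fourteen copies of $S\times[0,1]$, glued cyclically along copies of the connected surface $S\setminus c$. Hence $H_1(Y)$ is generated by the homology of these products. Each half-integer surgery kills twice a meridian plus an odd multiple of $c$. So $\chi$ vanishes on the surgery curves at both ends of each product. These two curves have intersection number
\[|c\cdot Q(c)|=|c\cdot\bar Q(c)|=2\eta+n\eta^2,\]
which is odd, so they generate $H_1(S;\Z/2)$. Thus $\chi=0$.
\end{proof}

\begin{lemma}\label{lem:hyp}
If $y$ is large enough, then $Y$ is hyperbolic with volume less than $206$ for all $n\ge4y$. For fixed such $y$, the injectivity radius of $Y$ tends to zero as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $X_0$ be the complement in $Y(\s_1^xQ\s_1^{-x}\bar Q)$ of the binding and the four cores belonging to $\s_1^{\pm x}$ and $\s_1^{\pm n}$. It depends only on $\eta$. We show that it is hyperbolic by gluing along pairs of pants, as in \cite{Agol}. The pages through the four curves give four thrice-punctured spheres. These cut $X_0$ into copies of $S\times[0,1]$, each with one curve removed from either end. The two curves are $c$ and $\s_2^{\pm\eta}(c)$, so they fill $S$. By Thurston's hyperbolization theorem, each piece has a finite volume hyperbolic structure with geodesic boundary, in which the two curves and $\partial S$ are parabolic; see \cite{KMS}. Thrice-punctured spheres are rigid, so the pieces glue to a complete finite volume structure on $X_0$.

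Let $X$ be the 7-fold cyclic cover of $X_0$ dual to the page. Then $Y$ is a Dehn filling of $X$. Expand the binding cusp of $X_0$ until it is maximal, and choose the other cusps small enough to be disjoint from it. Every slope on a maximal cusp has length at least $1$ \cite{Adams}, so the meridian of the binding has length at least $7>2\pi$ in $X$. The other filling slopes are longer than $2\pi$ once $x$ and $n$ are large. So $Y$ is hyperbolic, by the $2\pi$-theorem \cite{BlH} and geometrization. The same argument shows that $X$ remains hyperbolic after filling only the cusps that do not depend on $n$. Thurston's Dehn surgery theorem \cite{Thu} then shows that the remaining cores become geodesics whose lengths tend to zero as $n\to\infty$.

Finally, $W$ has $56$ letters, which alternate between $\s_1$ and $\s_2$. The complement of their curves and the binding is a 28-fold cyclic cover of the complement of three disjoint coordinate circles in the 3-torus. The latter is the complement of the Borromean rings, whose volume is $7.3277\dots$. Dehn filling decreases volume \cite{Thu}, so $\operatorname{vol}(Y)<28\cdot7.328<206$.
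\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:pA}]
Take $\eta=2$ for Theorem \ref{thm:main}. Take $\eta=3$ and $n$ odd for Theorem \ref{thm:pA}. Fix $y$ as in Lemma \ref{lem:hyp} and let $n\to\infty$. By Lemmas \ref{lem:Lspace} and \ref{lem:hyp}, the manifolds $Y$ are hyperbolic L-spaces of volume less than $206$ and are double branched covers of alternating links. Each homeomorphism type occurs for only finitely many $n$. There are only finitely many arithmetic hyperbolic 3-manifolds of bounded volume \cite{Borel}, so $Y$ is non-arithmetic for large $n$.

By Proposition \ref{prop:distinct}, the flows $\varphi_i$ represent at least $n/\big(8(12(\eta+y)+2)\big)$ isotopic equivalence classes. For large $n$ this exceeds $KN$, and then Lemma \ref{lem:comm} provides $N$ of these flows in distinct $\sim$-classes. No two of them have orbit equivalent lifts to finite covers. They are Anosov when $\eta=2$, by Proposition \ref{prop:flows}. When $\eta=3$, the manifold $Y$ is an L-space whose first homology has odd order, and such a manifold has no taut foliation, co-orientable or not \cite[Lemma 3.9]{BSZ}.
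\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:UT}]
The $N$ flows just chosen have positive Birkhoff sections and lie in distinct $\sim$-classes. Theorem \ref{thm:contact} gives $N$ positive universally tight contact structures on $Y$, no two of which have contactomorphic lifts to finite covers. Their images under the orientation-reversing diffeomorphism of Lemma \ref{lem:Lspace} are $N$ negative ones with the same property.
\end{proof}

\appendix

\section{Counting fixed points along a staircase}\label{sec:app}

We use the notation of \S\ref{ssec:basic}. Fix a pseudo-Anosov flow $\varphi$ and a nontrivial element $v\in\pi_1(M)$.

\begin{lemma}\label{lem:three}
If three distinct fixed points of $v$ all split the same pair $z,z'$, then no leaf meets all three of their crosses.
\end{lemma}

\begin{proof}
Let $o$ and $o'$ be two of the points. Their crosses are disjoint, so $X(o')$ lies in a single quadrant of $o$. This quadrant contains $z$ or $z'$, since otherwise we could join $z$ to $z'$ through $o$ without meeting $X(o')$. If it contains $z$, then $X(o)$ can be joined to $z'$ without meeting $X(o')$, so $X(o)$ lies in the quadrant of $o'$ containing $z'$. The same holds with $z$ and $z'$ exchanged.

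Draw an arrow from $o'$ to $o$ when $X(o')$ lies in the quadrant of $o$ containing $z$. We have shown that each pair is joined by exactly one arrow, so one of the three points has both an incoming and an outgoing arrow. Each leaf through that point separates the other two crosses. A stable leaf meeting both of those crosses would thus meet, and so equal, the stable leaf through that point, which misses them. The same applies to unstable leaves.
\end{proof}

\begin{lemma}\label{lem:count}
Let $o_0,o_{1/2},o_1,\dots,o_w$ be nonsingular points of $\cO_\varphi$ such that $v$ fixes $o_j$ for every integer $j$. Suppose that consecutive points are opposite corners of a rectangle, and that the two rectangles at each intermediate point lie in opposite quadrants. Suppose also that $z$ can be joined to $o_0$, and $z'$ to $o_w$, using a total of $C$ leaf segments. Then
\[|\nu_\varphi(v;z,z')-w|\le2C+1.\]
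\end{lemma}

\begin{proof}
The diagonals of the rectangles form an arc $\ell$ transverse to both foliations. By (O1), the points $o_1,\dots,o_{w-1}$ are distinct and each of them splits $o_0,o_w$. By Lemma \ref{lem:three}, at most $2C$ of their crosses meet the $C$ segments. Each of the remaining points splits $z,z'$. Hence $\nu_\varphi(v;z,z')\ge w-1-2C$.

Conversely, let $o$ be a fixed point of $v$ that splits $z,z'$. Then $X(o)$ meets $\ell$ or one of the $C$ segments. By Lemma \ref{lem:three}, the second possibility holds for at most $2C$ such points. In the first case, $X(o)$ meets a rectangle having a corner $o_j$ with $j$ an integer. Any leaf that meets this rectangle meets $X(o_j)$, so $o=o_j$. Hence $\nu_\varphi(v;z,z')\le w+1+2C$.
\end{proof}

\end{document}
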